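\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\begin{document}

\title[A Lipschitz metric for the 2CH system]{A Lipschitz Metric and a Compact Phase Space for $\alpha$-Dissipative Solutions to the Two-Component Camassa--Holm System}
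\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit metric in which the $\alpha$-dissipative flow of the two-component Camassa--Holm system is Lipschitz continuous with respect to time, the initial data and $\alpha$. The energy loss $\alpha:\R\to[0,1]$ may be any Lipschitz function. The metric is weak enough to make sets of bounded energy precompact. Their limit points are distributions of slopes, to which the flow extends, and this identifies all limits of $\alpha$-dissipative solutions. For the Camassa--Holm equation, initial data converge in the metric if and only if the solutions converge locally uniformly.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the two-component Camassa--Holm system
\begin{equation}\label{2CH}\tag{2CH}
u_t+uu_x+P_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad P-P_{xx}=g(u)+\tfrac12(u_x^2+\rho^2),
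\end{equation}
on the real line, where $g(u)=u^2+\kappa u$ and $\kappa\in\R$. We seek a metric in which its $\alpha$-dissipative solutions depend Lipschitz continuously on the data. We also want this metric to be so weak that it accounts for every way in which a sequence of such solutions can converge.

The system is a model for shallow water \cite{CI}, and for $\rho\equiv0$ it is the Camassa--Holm (CH) equation \cite{CH}. Its solutions can break in finite time: $u$ stays continuous, while $u_x\to-\infty$ and the energy $(u_x^2+\rho^2)\,dx$ concentrates on a null set. An $\alpha$-dissipative solution loses the fraction $\alpha(x)$ of the energy that concentrates at $x$. For $\alpha\equiv0$ one obtains the conservative solutions \cite{BCc,HRc,GHR12}. For $\alpha\equiv1$ one obtains the dissipative solutions \cite{XZ,BCd,HRd}, whose uniqueness for the CH equation is proved in \cite{Jam,Gru}. Intermediate constant values were introduced by Grunert, Holden and Raynaud \cite{GHR15}.

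Lipschitz metrics for conservative solutions are constructed in \cite{BF,GHR13,GHR2,CGH}. With dissipation, they have been found for the Hunter--Saxton equation and its two-component version, where a characteristic breaks at most once, at a time that can be read off from the data. See \cite{BCh} for dissipative solutions, \cite{GN,GT1} for $\alpha$-dissipative ones, and \cite{GL} for recent uniqueness results. Our starting point is the work of Grunert and Tandy \cite{GT2}, who compare Hunter--Saxton solutions with different, space dependent $\alpha$.

For \eqref{2CH} the breaking times depend on the whole solution, and a characteristic can break repeatedly. Bressan and Constantin \cite{BCd} showed that dissipative CH solutions converge locally uniformly when their data converge in $H^1$. Holden and Raynaud \cite{HRd} obtained a continuous semigroup from estimates in Lagrangian variables. The construction of a Lipschitz metric for $\alpha$-dissipative solutions of \eqref{2CH} is left for future work in \cite{GHR15}, and we know of no published solution.

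We solve this problem for every Lipschitz $\alpha:\R\to[0,1]$. In particular, $\alpha$ may equal $1$ on only a part of the line, a case that is excluded in \cite{GT2}. Let $T_t$ be the solution operator acting on data $Z$, which include $\alpha$. There are three results.
\begin{itemize}
\item For an explicit metric $d$, and with $C$ depending only on $\kappa$ and on bounds for the energy and for $\Lip\alpha$,
\begin{equation}\label{goal}
d(T_tZ,T_t\tilde Z)\le Ce^{Ct}d(Z,\tilde Z),\qquad d(T_tZ,T_{t'}Z)\le C|t-t'|
\end{equation}
(Theorem~\ref{thm:main}). The metric involves no infimum over relabellings or chains.
\item Data of bounded energy lie in a compact metric space on which \eqref{goal} still holds. The limits of $\alpha$-dissipative solutions are exactly the solutions of a well-posed kinetic system (Theorem~\ref{thm:limits}).
\item For the CH equation the topology of $d$ cannot be weakened: data converge in $d$ if and only if the solutions converge (Theorem~\ref{thm:top}). For example, dissipative solutions with data bounded in $H^1$ converge to a given dissipative solution if and only if the data converge in $W^{1,1}_\loc$ and the positive parts of their slopes converge in $L^2_\loc$.
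\end{itemize}
As in \cite{GHR15,GT2}, an $\alpha$-dissipative solution is one obtained by the method of characteristics. We do not address uniqueness among all weak solutions.

The method is as follows. Where $\rho=0$, write $y_\xi=a^2$ and $u_x\circ y=b/a$ along the characteristics $y(\xi,t)$. Then $(a,b)$ is a linear oscillator, and wave breaking is an inelastic impact with the wall $a=0$. We let each label $\xi$ carry a distribution of oscillators, and we test it against Lipschitz functions that obey the adjoint of the impact law. The flow preserves this class of test functions. The energy $b^2$, which drives the equation, is not in the class, but its time integral is. Finally, a logarithmic rank function selects one labelling that is stable under the flow.

Several ingredients come from earlier work. The variable $\sqrt{y_\xi}$ is used in \cite{Len,Lee}. Transport distances involving the slope appear in \cite{BCh,BF}, and fixing the labels by a pseudo-inverse is the idea behind \cite{CGH}. Replacing the energy by a quantity that does not jump goes back to \cite{HRd,GHR15,GN,GT2}. Young measures of $u_x$ are used in \cite{XZ}, and our duality argument is in the spirit of Dobrushin's estimate for Vlasov equations \cite{Dob}.

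Section~\ref{sec:coord} sets up the coordinates and constructs the flow. Section~\ref{sec:metric} defines the metric and proves the Lipschitz estimate. Section~\ref{sec:compact} shows that the phase space is compact and that ordinary data are dense in it. Section~\ref{sec:euler} translates these results to Eulerian coordinates, and the appendix contains two examples.

\section{Eulerian and Lagrangian coordinates}\label{sec:coord}

Throughout, $b_\pm=\max(\pm b,0)$, and $C$ denotes constants that depend only on $\kappa$ and on the bounds $M$ and $L$ below.

\begin{defn}[Eulerian data]
The set $\mD$ consists of all $Z=(u,\rho,\mu,\alpha)$ such that $u\in H^1(\R)$, $\rho\in L^2(\R)$, $\mu$ is a finite positive measure with $\mu_{\rm ac}=(u_x^2+\rho^2)\,dx$, and $\alpha:\R\to[0,1]$ is Lipschitz. The energy is $E(Z)=\|u\|_2^2+\mu(\R)$. We write $\mD_M^L$ for the subset where $E\le M$ and $\Lip\alpha\le L$.
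\end{defn}

\subsection{Mixtures and observables}
Particles that lose energy at breaking are described by points of $\Hh$, and the other particles by points of the closed convex cone $\Gamma$, where
\begin{align*}
\Hh&=\{z=(a,b)\mid a>0\}\cup\{(0,b)\mid b\ge0\},\\
\Gamma&=\{q\in\R^4\mid q_1,q_3\ge0,\ q_1q_3\ge q_2^2+q_4^2\}.
\end{align*}
Let $\Ss=\{z\in\overline\Hh\mid |z|=1\}$. A \emph{mixture} is a pair $\pi=(\sigma,q)$, where $q\in\Gamma$ and $\sigma$ is a positive measure on $\Hh$ with finite second moment. An \emph{observable} is a pair $\Psi=(\psi,\lambda)$, where $\lambda\in\R^4$ and $\psi$ is a Borel function on $\overline\Hh$, homogeneous of degree two and bounded on $\Ss$. We identify $\psi$ with $(\psi,0)$, and set
\[
\la\pi,\Psi\ra=\int\psi\,d\sigma+\lambda\cdot q,\qquad
|\Psi|_0=|\lambda|+\sup_{\Ss}|\psi|,\qquad |\Psi|_1=|\Psi|_0+\Lip(\psi|_{\Ss}).
\]
Mixtures that agree on all observables are identified. Thus $c\delta_z=\delta_{\sqrt c\,z}$, and $\sigma$ can always be placed on $\Ss$. With $e_i$ the unit vectors of $\R^4$ and $\beta\in[0,1]$, the basic observables are
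\begin{gather*}
A=(a^2,e_1),\qquad B=(ab,e_2),\qquad H=(b^2,e_3),\\
F_\beta=b^2-\beta b_-^2,\qquad N_\beta=(a|z|+F_\beta,\ e_1+e_3).
\end{gather*}

We call $\Psi$ \emph{$\beta$-admissible} if $|\Psi|_1<\infty$ and $\psi(0,-1)=(1-\beta)\psi(0,1)$. The observables $A$, $B$, $F_\beta$, $N_\beta$ and $(0,e_i)$ are $\beta$-admissible, but $H$ is not unless $\beta=0$. If $\Psi$ is $\beta$-admissible, then
\begin{equation}\label{split}
\psi=\phi+\psi(0,1)F_\beta,\qquad \phi(0,\cdot)=0,\qquad |\phi|_1\le C|\Psi|_1 .
\end{equation}
In particular $|\phi|\le C|\Psi|_1a|z|$. Hence
\begin{equation}\label{dom}
|\la\pi,\Psi\ra|\le C|\Psi|_0\la\pi,A+H\ra,\qquad |\la\pi,\Psi\ra|\le C|\Psi|_1\la\pi,N_\beta\ra,
\end{equation}
where the first bound holds for all $\Psi$ and the second for $\beta$-admissible $\Psi$.

\subsection{Mappings between Eulerian and Lagrangian coordinates}
Let $\mG$ be the set of non-decreasing, locally absolutely continuous maps of $\R$ onto $\R$. For $f\in\mG$ we freely use the substitution rule $\int(\chi\circ f)f'=\int\chi$, and the fact that $f$ maps $\{f'=0\}$ to a null set.

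\begin{defn}[Lagrangian states]
The set $\mF$ consists of all $X=(y,U,\pi,\alpha)$ such that $y\in\mG$, $U$ is locally absolutely continuous, $\xi\mapsto\pi(\xi)$ is a measurable family of mixtures, $\alpha:\R\to[0,1]$ is Lipschitz, and
\[
y_\xi=\la\pi,A\ra,\qquad U_\xi=\la\pi,B\ra,\qquad E(X):=\int_\R\big(U^2y_\xi+\la\pi,H\ra\big)\,d\xi<\infty .
\]
The subset $\mF_M^L$ is defined by $E\le M$ and $\Lip\alpha\le L$. We write
\[
h=\la\pi,H\ra,\qquad r=q_4,\qquad m=y_\xi+h,\qquad n=\la\pi,N_{\alpha(y)}\ra .
\]
A mixture is \emph{pure} if either $q=0$ and $\sigma=\delta_z$ for some $z\in\Hh$, or else $\sigma=0$, $q_4\ne0$ and $q_1q_3=q_2^2+q_4^2$. A state is pure if almost all its mixtures are.
\end{defn}

By convexity, $(y_\xi,U_\xi,h,r)\in\Gamma$. Pure mixtures correspond one-to-one to the points of $\Gamma$ with $y_\xi h=U_\xi^2+r^2$. For $X\in\mF_M^L$ we have
\begin{equation}\label{mass}
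\int_\R e^{-|y(\xi)-y(\eta)|/2}m(\eta)\,d\eta\le 4+M .
\end{equation}
Define $\hat M(X)=(u,\rho,\mu,\alpha)$ by
\[
u\circ y=U,\qquad \rho\,dx=y_\#(r\,d\xi),\qquad \mu=y_\#(h\,d\xi).
\]
This makes sense because $U_\xi=r=0$ where $y_\xi=0$. By substitution,
\begin{equation}\label{dens}
\Big(u_x,\rho,\frac{d\mu_{\rm ac}}{dx}\Big)\circ y=\frac{(U_\xi,r,h)}{y_\xi}\ \text{ where }y_\xi>0,\qquad \mu_{\rm s}=y_\#(h\mathbf 1_{\{y_\xi=0\}}d\xi).
\end{equation}
So $\|u\|_{H^1}^2+\|\rho\|_2^2\le E(X)$. If $X$ is pure, then $\hat M(X)$ lies in $\mD$ and has the same energy as $X$.

The \emph{relabelling} of $X$ by $f\in\mG$ is $X\circ f=(y\circ f,U\circ f,f'\,\pi\circ f,\alpha)$. It preserves $\hat M$, $E$ and purity. The \emph{rank function} of $X$ is
\[
s(\xi)=\log\int_{-\infty}^\xi e^{y(\eta)}n(\eta)\,d\eta .
\]
We call $X$ \emph{canonical} if $s=\id$, that is, if $n=e^{\xi-y}$. The canonical states in $\mF$ and $\mF_M^L$ form the sets $\mF_0$ and $\mF_{0,M}^L$.

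\begin{lem}\label{lem:canon}
Let $X\in\mF_M^L$. Then $s\in\mG$, and
\begin{equation}\label{rank}
0\le s-y\le C,\qquad y_\xi+|U_\xi|\le 2n,\qquad s'\le n\le Cs' .
\end{equation}
There is a unique $\Pi X\in\mF_{0,M}^L$ with $X=\Pi X\circ s$, and $\Pi(X\circ f)=\Pi X$ for all $f\in\mG$. The map $\hat M$ is a bijection from the pure canonical states onto $\mD$.
\end{lem}

\begin{proof}
Since $y_\xi\le n\le y_\xi+\frac32h$, we have $1\le e^{s-y}\le1+\frac32M$. Together with $s'=e^{y-s}n$ this gives \eqref{rank}. As $N_\beta>0$ on $\Hh\setminus\{0\}$, we have $\pi=0$ almost everywhere on $\{s'=0\}$. Therefore
\[
\bar y\circ s=y,\qquad \bar U\circ s=U,\qquad \bar\pi\circ s=\pi/s'\ \text{ on }\{s'>0\}
\]
defines a state $\Pi X=(\bar y,\bar U,\bar\pi,\alpha)$, with $\bar y$ and $\bar U$ Lipschitz. The rank function of $X\circ f$ is $s\circ f$. Hence $\Pi X$ is canonical and unique, and $\Pi(X\circ f)=\Pi X$.

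Given $Z\in\mD$, define $y$ by $y+\mu((-\infty,y))\le\xi\le y+\mu((-\infty,y])$, as in \cite{HRc}, and put $U=u\circ y$. Let $K$ be a Borel null set carrying $\mu_{\rm s}$. Take the pure mixtures for which $(\la\pi,A\ra,\la\pi,B\ra,h,r)$ equals
\[
\frac{(1,u_x,u_x^2+\rho^2,\rho)}{1+u_x^2+\rho^2}\circ y\ \text{ outside }y^{-1}(K),\qquad (0,0,1,0)\ \text{ on }y^{-1}(K).
\]
Because $y_\#d\xi=dx+\mu$, this is a pure state with $\hat M(X)=Z$. So $\hat M(\Pi X)=Z$.

Conversely, let $X$ be pure and canonical with $\hat M(X)=Z$. By \eqref{dens}, the measure $\nu=y_\#(n\,d\xi)$ equals
\[
\nu=\mu+\mathbf 1_{\{\rho\neq0\}}dx+\mathbf 1_{\{\rho=0\}}\Big(\sqrt{1+u_x^2}-\alpha\,(u_x)_-^2\Big)dx .
\]
The inequalities $\int_{(-\infty,y)}e^xd\nu\le e^\xi\le\int_{(-\infty,y]}e^xd\nu$ determine $y(\xi)$, and then $U=u\circ y$. Where $y_\xi>0$, \eqref{dens} determines $h$ and $r$. Elsewhere $r=0$ and $h=e^{\xi-y}$. Thus $Z$ determines $X$.
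\end{proof}

From now on we regard $\mD$ as the set of pure states in $\mF_0$.

\subsection{The motion of one particle}
Let $W(t)$ be bounded and measurable, and let $\beta(t)\in[0,1]$ be Lipschitz. A point $z=(a,b)\in\overline\Hh$ moves according to
\begin{equation}\label{z}
\dot a=\tfrac12b,\qquad \dot b=Wa,\qquad b\mapsto-\sqrt{1-\beta(t)}\,b\ \text{ whenever $a=0$ and $b<0$}.
\end{equation}
Trajectories are taken to be right-continuous, so they lie in $\Hh$. The impacts do not accumulate, as the next proof shows. A point $q\in\Gamma$ moves according to
\begin{equation}\label{q}
\dot q_1=q_2,\qquad \dot q_2=\tfrac12q_3+Wq_1,\qquad \dot q_3=2Wq_2,\qquad \dot q_4=0 .
\end{equation}
The symmetric matrix with rows $(q_1,q_2)$ and $(q_2,q_3)$ is thus multiplied on the left by the fundamental matrix of the linear system in \eqref{z}, and on the right by its transpose. So \eqref{q} preserves $\Gamma$ and $q_1q_3-q_2^2$.

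Let $\mS_t\pi$ be the mixture obtained by transporting $\sigma$ and $q$ from time $0$ to time $t$. Let $\mS_t^*$ be the pull-back of observables, so that $\la\mS_t\pi,\Psi\ra=\la\pi,\mS_t^*\Psi\ra$.

\begin{lem}\label{lem:particle}
Let $\Lambda\ge1$ and $T\le1/(10\Lambda)$. Let $(W,\beta)$ and $(\tilde W,\tilde\beta)$ satisfy $|W|,|\tilde W|,\Lip\beta,\Lip\tilde\beta\le\Lambda$, and put
\[
\Delta=\int_0^T|W-\tilde W|\,dt+\sup_{[0,T]}|\beta-\tilde\beta| .
\]
For $t\le T$ we have $\la\mS_t\pi,A+H\ra\le2\la\pi,A+H\ra$, and the following hold with $C=C(\Lambda)$.
\begin{enumerate}
\item[(i)] If $\Psi$ is $\beta(t)$-admissible, then $\mS_t^*\Psi$ is $\beta(0)$-admissible, and
\[
|\mS_t^*\Psi|_1\le C|\Psi|_1,\qquad |\mS_t^*\Psi-\tilde\mS_t^*\Psi|_0\le C|\Psi|_1\Delta .
\]
\item[(ii)] Let $\Psi\in\{A,H\}$ and let $|\theta(t)|\le1$ be measurable. Then $\Phi=\int_0^T\theta\,\mS_t^*\Psi\,dt$ is $\beta(0)$-admissible. With $\tilde\Phi=\int_0^T\theta\,\tilde\mS_t^*\Psi\,dt$,
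\[
|\Phi|_1\le C,\qquad |\Phi-\tilde\Phi|_0\le CT\Delta .
\]
\item[(iii)] If $\Psi$ is $\beta(0)$-admissible, then $|\mS_t^*\Psi-\Psi|_0\le Ct|\Psi|_1$.
\end{enumerate}
\end{lem}

\begin{proof}
For the components $\lambda$, the estimates in (i)--(iii) follow from Gr\"onwall's inequality for \eqref{q}. We consider the components $\psi$.

Let $z_0\in\Ss$, and let $\zeta$ solve the linear system in \eqref{z} with $\zeta(0)=z_0$, ignoring impacts. Its matrix has norm at most $\Lambda$, so $|\zeta(t)-\zeta(t')|\le\frac19|\zeta(t')|$ for $t,t'\in[0,T]$. This gives the bound for $A+H$. It also shows that if $\zeta_1$ vanishes somewhere, then $\zeta_2$ has a fixed sign and $|\zeta_2|\ge\frac34$. Hence there is at most one $\tau\in[0,T]$ with $\zeta_1(\tau)=0>\zeta_2(\tau)$. Put $\tau=\infty$ if there is none, and let $\gamma(t)=\beta(\min(t,\tau))$. The trajectory from $z_0$ satisfies
\begin{equation}\label{formula}
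z(t)=\begin{cases}\zeta(t),&t<\tau,\\-\sqrt{1-\gamma(t)}\,\zeta(t),&t\ge\tau,\end{cases}
\qquad F_{\beta(t)}(z(t))=F_{\gamma(t)}(\zeta(t)).
\end{equation}
The trajectory from $(0,-1)$ is $\sqrt{1-\beta(0)}$ times the one from $(0,1)$. So every pull-back satisfies the wall condition for $\beta(0)$-admissibility.

Let $\tilde z$ be the trajectory for $(\tilde W,\tilde\beta)$ from $\tilde z_0\in\Ss$, and put $\eps=|z_0-\tilde z_0|$. Gr\"onwall's inequality, followed by integration of $\dot\zeta_1=\zeta_2/2$, gives
\[
|\zeta-\tilde\zeta|\le C(\eps+\Delta),\qquad |\zeta_1-\tilde\zeta_1|\le C(\eps+T\Delta).
\]
Assume that $\tau\le\tilde\tau$, the other case being symmetric, and let $J=[\tau,\tilde\tau)\cap[0,T]$. On $J$ we have $\zeta_1(t)\le-\frac13(t-\tau)\le0\le\tilde\zeta_1(t)$. Consequently
\[
|J|+\sup_J(|\zeta_1|+|\tilde\zeta_1|)\le C(\eps+T\Delta),\qquad |\gamma-\tilde\gamma|\le\Delta+\Lambda|J|\le C(\eps+\Delta).
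\]
Let $|\psi|_1\le1$. Outside $J$, \eqref{formula} gives $|\psi(z)-\psi(\tilde z)|\le C(\eps+\Delta)$. On $J$ this difference is at most $C$. If $\psi$ vanishes on the wall, then on $J$ it is at most $C(|\zeta_1|+|\tilde\zeta_1|)$. Using the last identity in \eqref{formula} for $F$, we obtain
\begin{gather}
|\phi(z(t))-\phi(\tilde z(t))|+|F_{\beta(t)}(z(t))-F_{\tilde\beta(t)}(\tilde z(t))|\le C(\eps+\Delta),\label{p1}\\
\int_0^T|\psi(z(t))-\psi(\tilde z(t))|\,dt\le C(\eps+T\Delta),\label{p2}
\end{gather}
whenever $|\phi|_1,|\psi|_1\le1$ and $\phi(0,\cdot)=0$. Now (i) follows from \eqref{split} and \eqref{p1}, and (ii) follows from \eqref{p2}. In each case take first $\Delta=0$ and then $\eps=0$.

Statement (iii) is clear if $t<\tau$. If $t\ge\tau$, then $z_0$ and $\zeta(t)$ are within $Ct$ of $(0,-1)$. So both $\psi(z_0)$ and $\psi(z(t))$ are within $Ct|\Psi|_1$ of $(1-\beta(0))\psi(0,1)$.
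\end{proof}

\subsection{The flow}
\begin{defn}[$\alpha$-dissipative solution]\label{def:sol}
A measurable family $X(t)\in\mF$, with fixed $\alpha$ and locally bounded energy, is a solution if
\begin{equation}\label{sys}
y_t=U,\qquad U_t=-Q,\qquad \pi(\xi,t)=\mS_{\xi,t}\,\pi(\xi,0).
\end{equation}
The first two equations hold in integrated form for every $\xi$, and the third holds for almost every $\xi$. Here $\mS_{\xi,t}$ is the transport with $W=g(U)-P$ and $\beta=\alpha(y)$, evaluated at $\xi$, and
\begin{equation}\label{PQ}
\begin{gathered}
P=\int_\R G\,\Sigma(\eta,t)\,d\eta,\qquad Q=-\int_\R\sgn(\xi-\eta)\,G\,\Sigma(\eta,t)\,d\eta,\\
G(\xi,\eta,t)=\tfrac12e^{-\sgn(\xi-\eta)(y(\xi,t)-y(\eta,t))},\qquad \Sigma=\la\pi,g(U)A+\tfrac12H\ra .
\end{gathered}
\end{equation}
\end{defn}

\begin{note}
For pure states, $(y_\xi,U_\xi,h,r)$ solves \eqref{q}, except that $h$ is multiplied by $1-\alpha(y)$ whenever $y_\xi$ reaches zero. This never happens where $r\neq0$. For constant $\alpha$ and $\kappa=0$, these are the equations of \cite[Section~2]{GHR15}, where our $h$ is called $\bar h$.
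\end{note}

\begin{thm}\label{thm:exist}
Every $X_0\in\mF$ is the initial value of exactly one solution $X(t)$, $t\ge0$. The energy is non-increasing, pure states stay pure, and $X(t)\circ f$ is the solution starting from $X_0\circ f$. Consequently $S_tX_0=\Pi X(t)$ defines a semigroup on $\mF_{0,M}^L$.
\end{thm}

\begin{proof}
Let $X_0\in\mF_M^L$, and let $m$ refer to $X_0$. Consider the closed set of those $(P,Q)\in C_b(\R;L^1(0,T))^2$ for which
\[
|P|,|Q|\le K,\qquad \int_0^T|Q(\xi,t)-Q(\eta,t)|\,dt\le\int_\eta^\xi m\quad\text{for }\eta<\xi .
\]
Given such a pair, define $U$, $y$ and $\pi$ by \eqref{sys}, and let $(P^*,Q^*)$ be the integrals in \eqref{PQ}. The integrands are measurable by \eqref{formula}. If $T$ is small in terms of $K$, $M$, $L$ and $\kappa$, then Lemma~\ref{lem:particle} applies, and
\[
|U|\le\sqrt M+1,\qquad |y-y_0|\le1,\qquad |y_\xi|+|U_\xi|\le5m .
\]
It follows that $G\le e^2e^{-|y_0(\xi)-y_0(\eta)|}$ and $|\Sigma|\le Cm$, with $C$ independent of $K$. By \eqref{mass}, we may fix $K$ so large that $|P^*|,|Q^*|\le K$. Differentiation gives
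\begin{equation}\label{dPQ}
P^*_\xi=Q^*y_\xi,\qquad Q^*_\xi=P^*y_\xi-\Sigma .
\end{equation}
These derivatives are bounded by $Cm$, so for small $T$ the set is mapped into itself.

Next, take two collections of coefficients $(y,U,W,\beta)$ and $(\tilde y,\tilde U,\tilde W,\tilde\beta)$ to which Lemma~\ref{lem:particle} applies, with $y-y_0$, $\tilde y-y_0$, $U$ and $\tilde U$ bounded by $C$. Use both to transport the same mixtures $\pi_0$. Put
\[
\mE(\xi)=\sup_{t\le T}\big(|y-\tilde y|+|U-\tilde U|\big)(\xi,t)+\Delta(\xi).
\]
Lemma~\ref{lem:particle}(ii), with $\theta$ a suitable sign, gives $\int_0^T|\Sigma-\tilde\Sigma|\,dt\le CT\mE m$. Therefore
\begin{multline}\label{response}
\int_0^T\big(|P^*-\tilde P^*|+|Q^*-\tilde Q^*|\big)(\xi,t)\,dt\\
\le CT\int_\R e^{-|y_0(\xi)-y_0(\eta)|}\big(\mE(\xi)+\mE(\eta)\big)m(\eta)\,d\eta .
\end{multline}
When the coefficients come from two pairs in our set, $\mE$ is at most $C$ times the distance between the pairs. So our map is a contraction for some $T=T(M,L,\kappa)$.

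At the fixed point, \eqref{dPQ} gives $\partial_ty_\xi=U_\xi$ and $\partial_tU_\xi=\Sigma-Py_\xi$ for almost every $\xi$. Since $a^2$ and $ab$ do not jump at impacts, the pair $(\la\pi,A\ra,\la\pi,B\ra)$ solves the same linear system with the same data. Hence the two pairs coincide. All jumps of $b^2$ are downward, so $h_t\le2WU_\xi$. With \eqref{dPQ} this yields
\[
(U^2y_\xi+h)_t\le(U^3+\kappa U^2-2PU)_\xi .
\]
The flux is bounded, so the energy is bounded and $X(t)\in\mF$. Then $u(t)\in H^1$, and so $U\to0$ as $|\xi|\to\infty$. By dominated convergence, $E(X(t))\le E(X_0)$. The construction can therefore be repeated on consecutive intervals of length $T$.

Any solution gives a fixed point as above, after enlarging $M$ and $K$ and shortening $T$. This proves uniqueness. Purity is preserved by \eqref{z} and \eqref{q}. Substitution in \eqref{PQ} shows that $X(t)\circ f$ is a solution. The semigroup property now follows from Lemma~\ref{lem:canon}.
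\end{proof}

\section{A metric in Lagrangian coordinates}\label{sec:metric}

Fix a weight $\omega:\R\to(0,1]$ with
\[
\omega(x)\le e^{|x-x'|/2}\omega(x')\qquad\text{for all }x,x'\in\R,
\]
and write $\omega(I)=\sup_I\omega$. The main examples are $\omega\equiv1$ and $\omega=e^{-|x-x_0|/2}$. The constants $C$ do not depend on $\omega$.

Let $\mT$ be the set of locally Lipschitz functions $\varphi(s,v)$ on $\R^2$ with
\[
|\varphi(s,0)|\le1,\qquad |\varphi_v|\le1,\qquad |\varphi_s|\le1+v^2 .
\]
For $X\in\mF_0$, an interval $I$ and $\varphi\in\mT$, put
\[
V_X(I)=\int_I\big(\la\pi,F_{\alpha(y)}\ra,\ q\big)\,ds\in\R^5,\qquad
Y_X(I,\varphi)=\int_I\big\la\pi(s),a^2\varphi(s,b/a)\big\ra\,ds .
\]
Here $a^2\varphi(s,b/a)$ is read as $0$ when $a=0$.

\begin{defn}[The metric]\label{def:d}
For $X,\tilde X\in\mF_0$ let
\begin{align*}
d(X,\tilde X)={}&\sup_{\R}\ \omega\,\big(|y-\tilde y|+|U-\tilde U|+|\alpha-\tilde\alpha|\big)\\
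&+\sup_{|I|\le1,\ \varphi\in\mT}\omega(I)\Big(|V_X(I)-V_{\tilde X}(I)|+|Y_X(I,\varphi)-Y_{\tilde X}(I,\varphi)|\Big).
\end{align*}
\end{defn}

The triangle inequality is immediate. If $d=0$, then $Y$ shows that $\sigma=\tilde\sigma$ on $\{a>0\}$, and $V$ shows the same on the wall and gives $q=\tilde q$. So $d$ is a metric. It is bounded by $C$ on $\mF_{0,M}^L$.

\begin{note}
For CH data with $\mu=u_x^2\,dx$, write $F=u_x^2-\alpha(u_x)_-^2$ and
\[
s(x)=\log\int_{-\infty}^xe^{x'}\big(\sqrt{1+u_x^2}+F\big)\,dx' .
\]
Then $d$ compares the functions $y=s^{-1}$ and $U=u\circ s^{-1}$, together with the integrals of $F$ and of $\varphi(s(x),u_x(x))$ over $\{x\mid s(x)\in I\}$.
\end{note}

\subsection{Comparing states with arbitrary labels}
The flow does not keep labels canonical, so we need an auxiliary quantity. Let $X\in\mF$ have rank function $s$, and let $\bar y$ be the first component of $\Pi X$. A \emph{test family} for $X$ on an interval $I$ is a family $\Psi(s)$, $s\in I$, of $\alpha(\bar y(s))$-admissible observables with
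\[
|\Psi(s)|_1\le1,\qquad |\Psi(s)-\Psi(s')|_0\le|s-s'| .
\]
For $X,\tilde X\in\mF$ define
\begin{align*}
D(X,\tilde X)={}&\sup_{\R}\ \omega(y)\big(|y-\tilde y|+|U-\tilde U|\big)+\sup_\R\ \omega\,|\alpha-\tilde\alpha|\\
&+\sup_{J,\Psi}\ \omega(s(J))\Big|\int_J\big\la\pi(\xi)-\tilde\pi(\xi),\Psi(s(\xi))\big\ra\,d\xi\Big| .
\end{align*}
The last supremum is over intervals $J$ with $|s(J)|\le1$ and test families for $X$ on $s(J)$.

\begin{lem}\label{lem:comp}
Let $X,\tilde X\in\mF_M^L$ and $\|y-\tilde y\|_\infty\le C$. Then $d(\Pi X,\Pi\tilde X)\le CD(X,\tilde X)$. If $X$ and $\tilde X$ are canonical, then also $D(X,\tilde X)\le Cd(X,\tilde X)$.
\end{lem}

\begin{proof}
We first relate the two kinds of test function. For $\phi(s,z)=a^2\varphi(s,b/a)$ we have
\begin{equation}\label{dict}
\phi_a=2a\varphi-b\varphi_v,\qquad \phi_b=a\varphi_v,\qquad \phi_s=a^2\varphi_s .
\end{equation}
So if $\varphi\in\mT$, then $\phi/C$ is a test family that vanishes on the wall. Conversely, for a test family $\phi$ that vanishes on the wall we have $|\phi|\le Ca|z|$ and $|\nabla_z\phi|\le C|z|$. Then \eqref{dict} at $a=1$ gives $(1+|v|)|\varphi_v|\le C(1+|v|)$. Hence $\varphi/C\in\mT$, after extending $\varphi$ constantly in $s$.

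Put $\beta=\alpha(y)$ and $\tilde\beta=\tilde\alpha(\tilde y)$. By \eqref{rank}, the functions $y$, $\tilde y$, $s$ and $\tilde s$ lie within $C$ of each other, so $\omega$ takes comparable values at all of them. Also $\int_J\tilde m\le C$ whenever $|s(J)|\le1$.

Suppose that both states are canonical, and let $\Psi$ be a test family on $I$. By \eqref{split}, $\Psi=(\phi+cF_\beta,\lambda)$. Here $c$ and $\lambda$ are bounded and Lipschitz in $s$, and $\phi/C$ is a test family that vanishes on the wall. Thus
\begin{align*}
\int_I\la\pi-\tilde\pi,\Psi\ra\,ds={}&(Y_X-Y_{\tilde X})(I,\varphi)+\int_I(c,\lambda)\cdot d(V_X-V_{\tilde X})\\
&+\int_Ic\,\la\tilde\pi,F_{\tilde\beta}-F_\beta\ra\,ds .
\end{align*}
Each term is at most $Cd(X,\tilde X)/\omega(I)$, the second one after an integration by parts. This proves the second claim.

For the first claim write $D=D(X,\tilde X)$, and note that $|\beta-\tilde\beta|\le CD/\omega(s)$. Fix $\xi$ and put $s_0=s(\xi)$. Then
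\[
e^{s(\xi)}-e^{\tilde s(\xi)}=\int_{-\infty}^\xi\la\pi-\tilde\pi,e^yN_\beta\ra\,d\eta+\int_{-\infty}^\xi\la\tilde\pi,e^yN_\beta-e^{\tilde y}N_{\tilde\beta}\ra\,d\eta .
\]
Split $(-\infty,\xi]$ into intervals $J_j$, $j\ge0$, with $s(J_j)\subset[s_0-j-1,s_0-j]$. On $J_j$, the observable $e^yN_\beta$ is $Ce^{s_0-j}$ times a test family. So $J_j$ contributes at most $Ce^{s_0-j}D/\omega(s_0-j)$ to either integral. Summing over $j$ and using $|s-\tilde s|\le C$, we find
\begin{equation}\label{ss}
|s-\tilde s|\le CD/\omega(s).
\end{equation}
The first two components of a canonical state are Lipschitz, so \eqref{ss} bounds the first line in Definition~\ref{def:d} by $CD$.

Now let $|I|\le1$, $J=s^{-1}(I)$ and $\tilde J=\tilde s^{-1}(I)$. Each remaining term in Definition~\ref{def:d} has the form
\[
\int_J\la\pi,\Psi(s,\beta)\ra\,d\xi-\int_{\tilde J}\la\tilde\pi,\Psi(\tilde s,\tilde\beta)\ra\,d\xi,
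\]
where $\Psi(s,\beta)$ is $\phi(s,\cdot)$, $F_\beta$ or $(0,e_i)$. On the symmetric difference of $J$ and $\tilde J$, the function $\tilde s$ is within $CD/\omega(I)$ of an endpoint of $I$. By \eqref{dom} and \eqref{rank}, the second integrand is at most $C\tilde s'$ in absolute value. So replacing $\tilde J$ by $J$ costs at most $CD/\omega(I)$. Replacing $\Psi(\tilde s,\tilde\beta)$ by $\Psi(s,\beta)$ costs the same, since $\int_J\tilde m\le C$. What remains is at most $CD/\omega(I)$ by the definition of $D$.
\end{proof}

\subsection{Lipschitz stability}
\begin{thm}\label{thm:lip}
For $X_0,\tilde X_0\in\mF_{0,M}^L$ and $t,t'\ge0$,
\[
d(S_tX_0,S_t\tilde X_0)\le Ce^{Ct}d(X_0,\tilde X_0),\qquad d(S_tX_0,S_{t'}X_0)\le C|t-t'| .
\]
\end{thm}

\begin{proof}
Let $X(t)$ and $\tilde X(t)$ be the solutions, and put $d_0=d(X_0,\tilde X_0)$. We work on $[0,T]$, where $T=T(M,L,\kappa)$ is small.

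\emph{Step 1: regularity in $\xi$.} We have $|y-\xi|+|\tilde y-\xi|\le C$. By Lemma~\ref{lem:particle}(i) and \eqref{dom},
\[
n(\xi,t)=\la\pi_0,\mS_{\xi,t}^*N_{\beta(\xi,t)}\ra\le Cn(\xi,0)\le C .
\]
By \eqref{rank} and \eqref{dPQ}, the functions $y$, $U$, $P$ and the rank function $s_t$ of $X(t)$ are then Lipschitz in $\xi$, with constant $C$. Hence, when Lemma~\ref{lem:particle} is applied to the coefficients of $X$ at two labels $\eta$ and $\eta'$, we have
\begin{equation}\label{Delta}
\Delta\le C|\eta-\eta'| .
\end{equation}

\emph{Step 2: the nonlocal terms.} Let
\[
p=\sup_\xi\ \omega(\xi)\int_0^T\big(|P-\tilde P|+|Q-\tilde Q|\big)(\xi,t)\,dt<\infty .
\]
By \eqref{sys}, the distance $\mE$ between the coefficients of the two solutions satisfies
\begin{equation}\label{E}
\mE(\xi)\le C(d_0+p)/\omega(\xi).
\end{equation}
Let $(P^\flat,Q^\flat)$ be the integrals \eqref{PQ} formed with the coefficients $(y,U,W,\beta)$ of $X$, but with the initial mixtures $\tilde\pi_0$. By \eqref{response} for the state $\tilde X_0$, together with \eqref{mass},
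\[
\omega(\xi)\int_0^T\big(|P^\flat-\tilde P|+|Q^\flat-\tilde Q|\big)\,dt\le CT(d_0+p).
\]
For fixed $\xi$, let $\theta(t)=\sgn(P-P^\flat)(\xi,t)$. Then
\[
\int_0^T|P-P^\flat|(\xi,t)\,dt=\int_\R\la\pi_0-\tilde\pi_0,\Phi(\eta)\ra\,d\eta,
\]
where
\[
\Phi(\eta)=\int_0^T\theta(t)\,G(\xi,\eta,t)\,\mS_{\eta,t}^*\big(g(U(\eta,t))A+\tfrac12H\big)\,dt .
\]
On $(\xi+j,\xi+j+1)$, $j\in\mathbb Z$, the kernel $G$ and its Lipschitz constant in $\eta$ are at most $Ce^{-|j|}$. By Lemma~\ref{lem:particle}(ii) and \eqref{Delta}, $\Phi$ is $Ce^{-|j|}$ times a test family for $X_0$ on this interval. Lemma~\ref{lem:comp} gives
\[
\int_0^T|P-P^\flat|(\xi,t)\,dt\le\sum_j\frac{Ce^{-|j|}d_0}{\omega(\xi+j)}\le\frac{Cd_0}{\omega(\xi)} .
\]
The same argument applies to $Q$, because $\sgn(\xi-\eta)$ is constant on each of these intervals. Thus $p\le Cd_0+CT(d_0+p)$. For small $T$ we obtain $p\le Cd_0$, and \eqref{E} becomes $\mE\le Cd_0/\omega$.

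\emph{Step 3: the mixtures.} Fix $t\le T$. Let $|s_t(J)|\le1$, so that $|J|\le C$, and let $\Psi$ be a test family for $X(t)$. Writing $\Psi=\Psi(s_t(\xi))$, we have
\[
\la\pi(t)-\tilde\pi(t),\Psi\ra=\la\pi_0-\tilde\pi_0,\mS_{\xi,t}^*\Psi\ra+\la\tilde\pi_0,\mS_{\xi,t}^*\Psi-\tilde\mS_{\xi,t}^*\Psi\ra .
\]
By Step 1 and Lemma~\ref{lem:particle}(i), the map $\xi\mapsto\mS_{\xi,t}^*\Psi(s_t(\xi))$ is $C$ times a test family for $X_0$. By Lemma~\ref{lem:comp}, the integral of the first term over $J$ is at most $Cd_0/\omega(J)$. The second term is at most $C\mE\tilde m(\xi,0)$ by Lemma~\ref{lem:particle}(i), so its integral has the same bound.

Together with Step 2 this gives $D(X(t),\tilde X(t))\le Cd_0$. By Lemma~\ref{lem:comp}, $d(S_tX_0,S_t\tilde X_0)\le Cd_0$ for $t\le T$. Iteration proves the first estimate.

Finally, \eqref{sys} and Lemma~\ref{lem:particle}(iii) give $D(X_0,X(t))\le Ct$ for $t\le T$. The second estimate follows from Lemma~\ref{lem:comp}, the semigroup property and the triangle inequality.
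\end{proof}

\begin{note}
The factor $C$ in front of the exponential can be removed. The metric $d^*(X,\tilde X)=\sup_{t\ge0}e^{-Ct}d(S_tX,S_t\tilde X)$ satisfies $d\le d^*\le Cd$ and $d^*(S_tX,S_t\tilde X)\le e^{Ct}d^*(X,\tilde X)$.
\end{note}

\section{Towards a compact phase space}\label{sec:compact}

We now show that mixtures are exactly what must be added to $\mD$ in order to obtain compactness.

\begin{thm}\label{thm:compact}
If $\omega(x)\to0$ as $|x|\to\infty$, then $(\mF_{0,M}^L,d)$ is compact.
\end{thm}

\begin{proof}
Let $X_k\in\mF_{0,M}^L$. The functions $y_k-\id$, $U_k$ and $\alpha_k$ are uniformly bounded and uniformly Lipschitz, and $q_k$ is bounded in $L^\infty$. The measures $\sigma_k(s)\,ds$ on $\R\times\Ss$ have mass at most $C$ over each unit interval. Along a subsequence, $(y_k,U_k,\alpha_k)\to(y,U,\alpha)$ locally uniformly, $q_k\to q$ weakly-$*$ with values in $\Gamma$, and $\sigma_k(s)\,ds\to\sigma'$ vaguely.

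Put $\beta=\alpha\circ y$. Define $\sigma$ by multiplying the part of $\sigma'$ on $\{z=(0,-1)\}$ by $1-\beta(s)$ and moving it to $\{z=(0,1)\}$. This does not change the integral of any $\beta(s)$-admissible family, and it does not increase that of $b^2$.

The identity $n_k=e^{s-y_k}$ passes to the limit. It shows that the $s$-marginal of $(a|z|+F_\beta)\sigma$ is $(e^{s-y}-q_1-q_3)\,ds$. The factor $a|z|+F_\beta$ is positive on $\Ss\setminus\{(0,-1)\}$, which carries $\sigma$. So the $s$-marginal of $\sigma$ is absolutely continuous, and $\sigma$ disintegrates as $\sigma(s)\,ds$.

The identities for $y_s$ and $U_s$ also pass to the limit, and the energy is lower semicontinuous. Thus $X=(y,U,(\sigma,q),\alpha)$ belongs to $\mF_{0,M}^L$.

The observables in $V$ and $Y$ are continuous on $\R\times\Ss$, and $F_{\alpha_k(y_k)}\to F_\beta$ locally uniformly. By \eqref{dom}, the integrands in $V$ and $Y$ are bounded by $C$, so these integrals are uniformly Lipschitz in the endpoints of $I$. Hence $V_{X_k}(I)\to V_X(I)$ and $Y_{X_k}(I,\varphi)\to Y_X(I,\varphi)$.

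By \eqref{dict}, the functions $a^2\varphi(s,b/a)$ with $\varphi\in\mT$ are precompact in $C([-R,R]\times\Ss)$. So the convergence is uniform for $I\subset[-R,R]$ and $\varphi\in\mT$. Points and intervals not contained in $[-R,R]$ contribute at most $C\sup_{|x|\ge R-1}\omega(x)$ to $d$. Therefore $d(X_k,X)\to0$.
\end{proof}

\begin{thm}\label{thm:dense}
For each $X\in\mF_{0,M}^L$ there are pure states $X^\delta$, with the same $\alpha$, such that $d(X,\Pi X^\delta)\le C\delta$ and $E(X^\delta)\to E(X)$ as $\delta\downarrow0$. If $q\equiv0$, they can be chosen with $\rho\equiv0$.
\end{thm}

\begin{proof}
Let $J_i=[i\delta,(i+1)\delta)$ and $(\sigma^i,q^i)=\int_{J_i}\pi\,d\xi$. If $q^i\ne0$, add $\eps_i(1,0,1,0)$ to it, where $\eps_i=\delta^22^{-|i|}$. Then $q^i$ is a convex combination of the two pure points
\[
\Big(q^i_1,\ q^i_2,\ q^i_3,\ \pm\sqrt{q^i_1q^i_3-(q^i_2)^2}\Big).
\]
Also, $\sigma^i$ is the image of Lebesgue measure on the first third of $J_i$ under a Borel map into $\Hh$. To see this, place $\sigma^i$ on $\Ss$, take its quantile function and rescale. Using the other two thirds of $J_i$ for $q^i$, we obtain pure mixtures $\pi^\delta(\xi)$ with $\int_{J_i}\pi^\delta\,d\xi=(\sigma^i,q^i)$.

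Define $y^\delta$ and $U^\delta$ by integrating $\la\pi^\delta,A\ra$ and $\la\pi^\delta,B\ra$ from the values $y(0)$ and $U(0)$. At the points $i\delta$ we have $U^\delta=U$ and $|y^\delta-y|\le3\delta^2$.

If $\Psi$ is a test family for $X$ on $J_i$, then freezing it at one point gives
\begin{equation}\label{cell}
\Big|\int_{J_i}\la\pi-\pi^\delta,\Psi\ra\,d\xi\Big|\le C\delta\int_{J_i}m\,d\xi+C\eps_i .
\end{equation}
In particular $\int_{J_i}\la\pi^\delta,N_{\alpha(y)}\ra\,d\xi\le C\delta$. It follows that $|y^\delta-y|+|U^\delta-U|\le C\delta$. By \eqref{dom}, it also follows that a part of a cell contributes at most $C\delta$ to $\int_J\la\pi-\pi^\delta,\Psi\ra\,d\xi$. Summing \eqref{cell} over the whole cells in $J$, we get $D(X,X^\delta)\le C\delta$.

It remains to check the energy. We have $|\int h^\delta-\int h|\le3\delta^2$. The Cauchy--Schwarz inequality gives
\[
\sum_i\int_{J_i}|U-U(i\delta)|^2y_\xi\,d\xi\le\sum_i|y(J_i)|^2\int_{J_i}h\,d\xi\le C\delta^2,
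\]
and the same holds for $X^\delta$. The sums $\sum_iU(i\delta)^2|y(J_i)|$ and $\sum_iU(i\delta)^2|y^\delta(J_i)|$ differ by at most $C\delta^2$. So $E(X^\delta)\to E(X)$, and Lemma~\ref{lem:comp} completes the proof.
\end{proof}

\section{Back to Eulerian coordinates}\label{sec:euler}

We write $T_t$ for the restriction of $S_t$ to $\mD$. The first step is to compare $d$ with standard norms. Put $I_j=(j,j+1)$.

\begin{lem}\label{lem:norms}
For $X,\tilde X\in\mF_{0,M}^L$ and $j\in\mathbb Z$,
\begin{equation}\label{lower}
\|u-\tilde u\|_{L^2(I_j)}+\|u-\tilde u\|_{L^\infty(I_j)}^2\le Cd(X,\tilde X)/\omega(j).
\end{equation}
Let $Z,\tilde Z\in\mD_M^L$ have absolutely continuous $\mu$ and $\tilde\mu$, and let $K$ be the set where exactly one of $\rho$ and $\tilde\rho$ vanishes. Then
\begin{equation}\label{upper}
\begin{aligned}
d(Z,\tilde Z)\le C\sup_j\omega(j)\Big(&\|u-\tilde u\|_{H^1(I_j)}+\|\rho-\tilde\rho\|_{L^2(I_j)}\\
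&+\|\alpha-\tilde\alpha\|_{L^\infty(I_j)}+\int_{K\cap I_j}(1+u_x^2)\,dx\Big).
\end{aligned}
\end{equation}
If moreover $\rho=\tilde\rho=0$ and $\alpha=\tilde\alpha$, then, with $F_\alpha(v)=v^2-\alpha v_-^2$,
\begin{equation}\label{upper2}
d(Z,\tilde Z)\le C\sup_j\omega(j)\Big(\|u-\tilde u\|_{W^{1,1}(I_j)}+\|F_\alpha(u_x)-F_\alpha(\tilde u_x)\|_{L^1(I_j)}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\eps=Cd(X,\tilde X)/\omega(j)$, which we may assume to be at most $1$. For $x=y(s)\in I_j$,
\[
|u(x)-\tilde u(x)|\le|U(s)-\tilde U(s)|+|\tilde u(\tilde y(s))-\tilde u(x)|\le\eps+\int_{x-\eps}^{x+\eps}|\tilde u_x| .
\]
The last integral is at most $\sqrt{2M\eps}$, and its $L^2$ norm in $x$ is at most $2\eps\sqrt M$. This proves \eqref{lower}.

For the upper bounds, represent both data by pure states with $y=\id$, and apply Lemma~\ref{lem:comp}. Let $\Psi$ be a test family. Outside $K$,
\[
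|\la\pi-\tilde\pi,\Psi\ra|\le C(m+\tilde m)^{1/2}\big(|u_x-\tilde u_x|+|\rho-\tilde\rho|\big).
\]
On $K$ the left side is at most $C(1+u_x^2+|u_x-\tilde u_x|^2+|\rho-\tilde\rho|^2)$. This gives \eqref{upper}. If $\rho=\tilde\rho=0$, then \eqref{split} and \eqref{dict} show that $\psi(1,v)=\varphi(v)+cF_\alpha(v)$ with $\Lip\varphi+|c|\le C$. This gives \eqref{upper2}.
\end{proof}

We shall also use a weak continuity property. Let $\chi\in C_c^\infty(\R)$, and let $\Psi_\beta$ be $(0,e_4)$, $F_\beta$, or $a^2\varphi(b/a)$ with $\varphi$ Lipschitz. If $d(X_k,X)\to0$ in $\mF_{0,M}^L$, then
\begin{equation}\label{weak}
\int\chi(y_k)\la\pi_k,\Psi_{\alpha_k(y_k)}\ra\,ds\to\int\chi(y)\la\pi,\Psi_{\alpha(y)}\ra\,ds .
\end{equation}
Indeed, $\chi(y_k)\Psi_{\alpha_k(y_k)}$ converges uniformly to $\chi(y)\Psi_{\alpha(y)}$. The limit is a compactly supported multiple of a test family for $X$, so Lemma~\ref{lem:comp} applies.

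\begin{prop}\label{prop:weak}
Let $X_0\in\mF_0$ and $(u,\rho,\mu,\alpha)(t)=\hat M(S_tX_0)$. Then $u$ is continuous, $\mu(t)$ is absolutely continuous for almost every $t$, and in distributions
\begin{equation}\label{relaxed}
u_t+uu_x+P_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad P=\tfrac12e^{-|x|}*\big(g(u)+\tfrac12\mu\big).
\end{equation}
If $X_0\in\mD$, then $(u,\rho)$ is a weak solution of \eqref{2CH}. In that case $\mu(t)=\mu_{\rm ac}(t-)+(1-\alpha)\mu_{\rm s}(t-)$ for $t>0$, where $\mu(t-)$ is the weak-$*$ limit from the left.
\end{prop}

\begin{proof}
Continuity follows from Theorem~\ref{thm:lip} and \eqref{lower}. If $y_\xi=0<h$ at $(\xi,t_0)$, then \eqref{z} and \eqref{q} give $y_\xi>0$ on a punctured right neighbourhood of $t_0$. So each $\xi$ has only countably many such times. By Fubini's theorem and \eqref{dens}, $\mu_{\rm s}(t)=0$ for almost every $t$.

At those times the functions in \eqref{PQ} are $P\circ y$ and $P_x\circ y$, with $P$ as in \eqref{relaxed}. For $\chi\in C_c^\infty(\R)$,
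\[
\frac d{dt}\int\chi(y)Uy_\xi\,d\xi=\int\big(\chi'u^2+\chi uu_x-\chi P_x\big)\,dx,\qquad
\frac d{dt}\int\chi(y)r\,d\xi=\int\chi'u\rho\,dx .
\]
This is \eqref{relaxed}. For pure states, $\mu_{\rm ac}=(u_x^2+\rho^2)\,dx$ and $h(t)=(1-\alpha(y)\mathbf 1_{\{y_\xi(t)=0\}})h(t-)$. The remaining claims follow from \eqref{dens} and dominated convergence.
\end{proof}

\begin{note}
Let $\alpha\equiv1$, $\kappa=0$, $\rho\equiv0$ and $\mu_0=u_{0,x}^2\,dx$. A particle with $a(t)>0$ has had no impact up to time $t$, and $v=b/a$ solves $\dot v=W-\frac12v^2$. Hence $u_x\le C(1+1/t)$. Also $\|u(t)\|_{H^1}\le\|u_0\|_{H^1}$. By \cite[Theorem~1.3]{Jam}, there is only one weak solution in $C(\R\times[0,\infty))\cap L^\infty(0,\infty;H^1)$ with these two properties. So $T_t$ gives the dissipative solution of \cite{XZ,BCd}.
\end{note}

We can now state the three results announced in the introduction.

\begin{thm}[Lipschitz metric]\label{thm:main}
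The $\alpha$-dissipative solutions of \eqref{2CH} form a semigroup $T_t$ on $\mD_M^L$. For the metric of Definition~\ref{def:d},
\[
d(T_tZ,T_t\tilde Z)\le Ce^{Ct}d(Z,\tilde Z),\qquad d(T_tZ,T_{t'}Z)\le C|t-t'| .
\]
In particular, suppose that $\alpha=\tilde\alpha$, that $\mu_0$ and $\tilde\mu_0$ are absolutely continuous, and that $\rho_0$ and $\tilde\rho_0$ vanish on the same set. Then
\[
\|u(t)-\tilde u(t)\|_{L^2(\R)}\le Ce^{Ct}\big(\|u_0-\tilde u_0\|_{H^1(\R)}+\|\rho_0-\tilde\rho_0\|_{L^2(\R)}\big).
\]
\end{thm}

\begin{proof}
The first part follows from Theorems~\ref{thm:exist} and~\ref{thm:lip} and Proposition~\ref{prop:weak}. For the second part, take $\omega=e^{-|x-j|/2}$ and use \eqref{lower} and \eqref{upper}. This gives
\[
\|u(t)-\tilde u(t)\|_{L^2(I_j)}^2\le Ce^{Ct}\sum_ie^{-|i-j|}\big(\|u_0-\tilde u_0\|_{H^1(I_i)}^2+\|\rho_0-\tilde\rho_0\|_{L^2(I_i)}^2\big).
\]
Now sum over $j$.
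\end{proof}

\begin{thm}[Limits of solutions]\label{thm:limits}
Let $(u_k,\rho_k)$ be the $\alpha$-dissipative solutions with data $Z_k\in\mD_M^L$. There are a subsequence and a state $X\in\mF_{0,M}^L$ such that, with $(u,\rho,\mu,\alpha)(t)=\hat M(S_tX)$,
\[
u_k\to u\ \text{ locally uniformly on }\R\times[0,\infty),\qquad \rho_k(t)\rightharpoonup\rho(t)\ \text{ in }L^2\text{ for all }t .
\]
Conversely, every $X\in\mF_0$ arises in this way from data $Z_k\in\mD$ with $E(Z_k)\to E(X)$.
\end{thm}

\begin{proof}
Take $\omega=e^{-|x|/2}$. By Theorem~\ref{thm:compact}, a subsequence of $Z_k$ converges in $d$ to some $X$. Now apply Theorem~\ref{thm:lip}, \eqref{lower} and \eqref{weak}. The converse follows in the same way from Theorem~\ref{thm:dense}.
\end{proof}

\begin{note}
The limit dynamics is kinetic. Define the distribution of slopes $\mathfrak f$ by $\int\chi\,d\mathfrak f=\int\la\pi,a^2\chi(y,b/a)\ra\,d\xi$ for $\chi\in C_c^\infty(\R^2)$. Differentiating along \eqref{z} gives
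\[
\mathfrak f_t+(u\mathfrak f)_x+\big((g(u)-P-\tfrac12v^2)\,\mathfrak f\big)_v=v\,\mathfrak f .
\]
The impact law says that energy leaving at $v=-\infty$ returns at $v=+\infty$, multiplied by $1-\alpha(x)$.
\end{note}

\begin{thm}[Criterion for convergence]\label{thm:top}
Let $\omega(x)\to0$ as $|x|\to\infty$. Let $Z_k,Z\in\mD_M^L$ have the same $\alpha$ and $\rho\equiv0$, and let $u_k$ and $u$ be the corresponding solutions of the CH equation. The following are equivalent.
\begin{enumerate}
\item[(i)] $d(Z_k,Z)\to0$.
\item[(ii)] $u_k\to u$ locally uniformly on $\R\times[0,\infty)$.
\item[(iii)] $u_k\to u$ in $L^2_\loc(\R\times(0,T))$ for some $T>0$.
\end{enumerate}
If the initial measures are absolutely continuous, these are also equivalent to the following.
\begin{enumerate}
\item[(iv)] At $t=0$, $u_k\to u$ in $W^{1,1}_\loc$ and $F_\alpha(u_{k,x})\to F_\alpha(u_x)$ in $L^1_\loc$.
\end{enumerate}
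\end{thm}

\begin{proof}
Theorem~\ref{thm:main} and \eqref{lower} show that (i) implies (ii), and (ii) clearly implies (iii).

Assume (iii). By the equation, $P_{k,x}\to P_x$ in distributions on $\R\times(0,T)$. The functions $P_k-P$ are bounded in $L^2(\R\times(0,T))$. Any weak limit of them is independent of $x$, and is therefore zero. Applying $1-\partial_x^2$, we find that $u_{k,x}^2\to u_x^2$ in distributions. Since also $u_{k,x}\rightharpoonup u_x$ in $L^2$, the convergence of $u_{k,x}$ is strong in $L^2_\loc$.

Every subsequence thus has a further subsequence with $u_k(t)\to u(t)$ in $H^1_\loc$ for almost every $t\in(0,T)$. For almost every $t$, all the measures $\mu_k(t)$ and $\mu(t)$ are absolutely continuous. At such times \eqref{upper} gives $d(T_tZ_k,T_tZ)\to0$. By Lipschitz continuity in time,
\[
\limsup_k d(Z_k,Z)\le2Ct+\limsup_kd(T_tZ_k,T_tZ)=2Ct .
\]
As $t$ can be arbitrarily small, (i) follows.

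By \eqref{upper2}, (iv) implies (i). Assume (i), and consider $t=0$. Then $u_k\to u$ locally uniformly. By \eqref{weak} with $\varphi(v)=|v-c|$, and the $L^2$ bound on $u_{k,x}$, we have $\int_J|u_{k,x}-c|\to\int_J|u_x-c|$ for every bounded interval $J$ and every $c\in\R$. Approximating $u_x$ by step functions, we conclude that $u_{k,x}\to u_x$ in $L^1_\loc$.

So the non-negative functions $F_\alpha(u_{k,x})$ converge to $F_\alpha(u_x)$ locally in measure. By \eqref{weak} they also converge in distributions. Scheff\'e's lemma now gives convergence in $L^1_\loc$.
\end{proof}

For $\alpha\equiv1$, the second condition in (iv) says that $(u_{k,x})_+\to(u_x)_+$ in $L^2_\loc$. If $\alpha<1$ everywhere, then (iv) is convergence in $H^1_\loc$.

\appendix
\section{Examples}

Here $\omega\equiv1$, and the constants may also depend on the given profiles. The first example shows that mixtures occur as limits of simple data, and that the metric gives a rate.

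\begin{exmp}[Oscillating data]
Let $u_0\in H^1\cap W^{2,\infty}$. Let $w(x,\theta)$ be smooth, compactly supported in $x$ and $1$-periodic in $\theta$. Consider the CH data $u_0^\eps=u_0+\eps w(x,x/\eps)$, and let $X$ be the state with
\[
y=\id,\qquad U=u_0,\qquad q=0,\qquad \sigma(x)=\int_0^1\delta_{(1,\,u_0'(x)+w_\theta(x,\theta))}\,d\theta .
\]
For a test family, the function $\psi(s(x);1,u_0'(x)+w_\theta(x,\theta))$ is bounded and Lipschitz in $x$. Its integral over $J$ along $\theta=x/\eps$ therefore differs from the integral of its $\theta$-average by $O(\eps)$. The term $\eps w_x$ in the slope also contributes $O(\eps)$. So $D\le C\eps$, and for all $t$, before and after wave breaking,
\[
\sup_j\|u^\eps(t)-u(t)\|_{L^2(I_j)}\le Ce^{Ct}\eps ,
\]
where $u$ is the velocity of $S_t\Pi X$.

Until the first impact, $y_\xi h-U_\xi^2$ keeps its initial value $\int_0^1w_\theta^2\,d\theta$. Unless this vanishes identically, $\mu\ne u_x^2\,dx$ for small $t$. Then \eqref{relaxed} shows that the limit $u$ is not a weak solution of the CH equation.
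\end{exmp}

The second example shows that the integral over $K$ in \eqref{upper} cannot be dropped.

\begin{exmp}[Vanishing density]
Let $u_0\in H^1$ and $0<\rho_0\in L^2$, and consider the data $(u_0,\eps\rho_0)$. By Lemma~\ref{lem:comp}, they are within distance $C\eps$ of $\Pi X$, where $X$ has
\[
y=\id,\qquad U=u_0,\qquad \sigma=0,\qquad q=(1,u_0',(u_0')^2,0).
\]
This state evolves without loss of energy, whatever $\alpha$ is, and gives the conservative CH solution. So the solutions converge to the conservative solution at rate $\eps$ in each $L^2(I_j)$; compare the vanishing density limit in \cite{GHR12}. For a colliding peakon--antipeakon pair and constant $\alpha>0$, this is not the $\alpha$-dissipative solution with data $(u_0,0)$, see \cite{GHR15}.
\end{exmp}

\end{document}
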